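\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\RR{\mathbb R}
\newcommand{\Area}{{\rm A}}
\newcommand{\Length}{{\rm L}}
\newcommand{\diff}{\mathrm{d}}

\title{The Largest Area of a Polytope with Given Total Edge Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{Convex polytopes, total edge length, surface area,
  isoperimetric problems, inscribed polygons, Euler's formula, double bubble}

\begin{abstract}
  Let $\Length$ be the total edge length and $\Area$ the surface area of a
  convex polytope in $\RR^3$.
  Aberth proved in 1963 that $\Length^2 > 6\pi \Area$, which left open the
  question of the best constant.
  We show that it is $\tfrac{16\pi}{3} + 2\sqrt{3} = 20.219\ldots$.
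  No polytope attains it, but thin wedges whose two large facets unfold to a
  planar double bubble come arbitrarily close.
  The proof is elementary: we describe each facet by its circumradius and its
  shape, and we sum the local inequalities with the help of Euler's formula.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:1}

How much surface can be spanned by a wire frame of given length?
For a convex polytope $P \subseteq \RR^3$, we write $\Length(P)$ for the
\emph{total edge length} and $\Area(P)$ for the \emph{surface area},
and we ask how small $\Length(P)^2/\Area(P)$ can be.
This is the $3$-dimensional area--length case among the
\emph{isoperimetric ratios} of Eggleston, Gr\"unbaum, and Klee
\cite{EGK64,Kle70}.
Since the total edge length is not an intrinsic volume, the classic
inequalities of convex geometry do not decide the question.

Aberth \cite{Abe63} proved that the ratio exceeds $6\pi = 18.849\ldots$,
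and to our knowledge this is still the best lower bound.
K\"omhoff \cite{Koe68} showed that among the polytopes with triangular facets,
the regular tetrahedron is optimal, with ratio $12\sqrt{3} = 20.784\ldots$.
Other polytopes do better, and the smallest known ratios belong to the thin
wedges described in Section \ref{sec:2}.
We believe that these examples go back to \cite{Koe70},
and we claim no novelty for them.
Related problems compare the total edge length with the inradius \cite{BeEg57}
or with the volume \cite{Mel65};
see \cite[Chapter B]{CFG91} for a survey and \cite{Zwi26} for recent work on
skeleta in higher dimensions.
We close the gap by proving that the wedges cannot be beaten.

\begin{theorem}[Area vs.\ Length]
  \label{thm:main}
  Every $3$-dimensional convex polytope satisfies
  \begin{align}
    \Length(P)^2  &>  \left( \tfrac{16\pi}{3} + 2\sqrt{3} \right) \cdot \Area(P),
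    \label{eqn:main}
  \end{align}
  and the constant cannot be replaced by a larger one.
\end{theorem}

Our method resembles one in the study of random inscribed polytopes by
Akopyan, Edelsbrunner, and Nikitenko \cite{AEN20}.
They write the area and the total edge length as sums over the facets,
they separate the \emph{size} of a facet, which is its circumradius,
from its \emph{shape}, and they let Euler's formula do the global counting.
In their setting, a probability distribution tells us what the facets look like.
In ours, this role is played by extremality, which implies that the
circumcenters of any two adjacent facets are at the same distance from each other
once the facets are unfolded into the plane.
Combining local inequalities with Euler's formula is of course an old theme
in extremal problems for polytopes; see \cite{FeTo64}.

\subsection*{Outline}
Section \ref{sec:2} presents the competing examples and proves that the constant
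in \eqref{eqn:main} cannot be increased.
Section \ref{sec:3} relaxes polytopes to systems of planar figures and derives the
conditions satisfied by an extremal system.
Section \ref{sec:4} treats extremal systems with a large circumcircle.
Section \ref{sec:5} treats systems with at most five figures.
Section \ref{sec:6} uses Euler's formula to treat all others and finishes the
proof of Theorem \ref{thm:main}.
Section \ref{sec:7} lists open questions.

\bigskip
\section{Examples and Motivation}
\label{sec:2}

Round polytopes have many edges and are poor candidates.
The ratio is $24$ for the cube, $20.784\ldots$ for the regular tetrahedron,
and $24 - 2\sqrt{3} = 20.535\ldots$ for the right prism of height
$2 - 1/\sqrt{3}$ over the equilateral triangle with unit sides.
To do better, we give up the third dimension.
Throughout the paper, we set
\begin{align}
  K  &=  \tfrac{4\pi}{3} + \tfrac{\sqrt{3}}{2}  =  5.05481\ldots ,
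\end{align}
so that the constant in \eqref{eqn:main} is $4K$.

\begin{lemma}[Wedge]
  \label{lem:wedge}
  There are convex polytopes for which $\Length^2/\Area$ is arbitrarily close to $4K$.
\end{lemma}
\begin{proof}
  Let $\Omega$ be the part of the unit disk centered at $(\tfrac{1}{2},0)$ that has
  non-negative first coordinate.
  It has area $\tfrac{2\pi}{3} + \tfrac{\sqrt{3}}{4}$, and it is bounded by a chord of
  length $\sqrt{3}$ and an arc of length $\tfrac{4\pi}{3}$.
  Let $D$ be a convex polygon inscribed in $\Omega$ that has the chord as a side,
  and let $P$ consist of the points $(\xi_1,\xi_2,\xi_3)$ with
  $(\xi_1,\xi_2) \in D$ and $|\xi_3| \leq \varepsilon \xi_1$.
  The chord is an edge of $P$, every other side of $D$ gives two edges, and the
  remaining edges have length at most $3\varepsilon$.
  Letting first $\varepsilon \to 0$ and then $D \to \Omega$, we get
  $\Length(P) \to \sqrt{3} + \tfrac{8\pi}{3} = 2K$ and $\Area(P) \to K$.
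\end{proof}

Opening the limit of these wedges like a book, we see the standard double bubble,
which is the shortest way to enclose and separate two equal areas in the plane
\cite{FABHZ93}.
The prism is less than $2\%$ away from this limit, so there is little room for waste.
There is also no way around planarity.
Five unit squares can be glued so that any two share a side, which gives ten edges and
the ratio $20 < 4K$.
It is Euler's formula that rules out this example.

\bigskip
\section{Shape and Size}
\label{sec:3}

The limit of the wedges has curved facets, so we enlarge the class of competitors.
We forget how the facets sit in space, and we allow parts of their boundaries
to be flexible.

\subsection{One Facet}

Consider numbers $x_1, \ldots, x_m, z \geq 0$.
A \emph{figure} with these data is a closed convex curve in the plane, of length
$z + \sum_j x_j$, that contains non-overlapping straight \emph{sides} of lengths
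$x_1, \ldots, x_m$.
The rest of the curve is its \emph{string}.
We call the data \emph{admissible} if $x_j \leq z + \sum_{k \neq j} x_k$ for all $j$,
and \emph{proper} if these inequalities are strict and the total length is positive.
For admissible data, let $a(x,z)$ be the supremum of the areas enclosed by the figures.
It is zero unless the data are proper.
The next lemma is classic, with (i) going back to Cramer and Steiner,
see \cite{Bla16}, and we include the proof for completeness.

\begin{lemma}[Inscribed Figure]
  \label{lem:figure}
  {\rm (i)} For proper data, there are $R > 0$, $\alpha_j \in [0,\pi)$, and
  $\zeta \geq 0$ such that
  \begin{align}
    x_j = 2R \sin \alpha_j, \qquad z = 2R\zeta, \qquad
    \zeta + \sum\nolimits_j \alpha_j = \pi ,
    \label{eqn:angles}
  \end{align}
  and we have $a(x,z) = R^2 (\zeta + \sum_j \sin\alpha_j \cos\alpha_j)$.

  \noindent
  {\rm (ii)} The function $a$ is continuous on the admissible data and smooth at
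  the proper data. Writing $h_j = R \cos \alpha_j$, we have
  $\diff a = \sum_j h_j \, \diff x_j + R \, \diff z$.

  \noindent
  {\rm (iii)} If $z = 0$ and all $\alpha_j < \tfrac{\pi}{2}$, then the second derivative
  of $a(x,0)$ in direction $v$ is
  \begin{align}
    \frac{\left( \sum_j v_j \sec \alpha_j \right)^2}{2 \sum_j \tan \alpha_j}
      - \tfrac{1}{2} \sum\nolimits_j v_j^2 \tan \alpha_j .
    \label{eqn:hessian}
  \end{align}
\end{lemma}
\begin{proof}
  (i) The case without positive sides is the isoperimetric inequality.
  Otherwise, let $x_1$ be the longest side.
  For $\alpha_1 \in (0,\pi)$, define $R$, $\zeta$, and the other
  $\alpha_j \leq \tfrac{\pi}{2}$ by the first two relations in \eqref{eqn:angles}.
  The sum $\zeta + \sum_j \alpha_j$ tends to $0$ as $\alpha_1 \to 0$.
  It is at least $\alpha_1 + \sin\alpha_1 \cdot (z + \sum_{j>1} x_j)/x_1$,
  which exceeds $\pi$ for $\alpha_1$ close to $\pi$.
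  Hence \eqref{eqn:angles} has a solution.
  It describes a disk of radius $R$ from which chords of lengths $x_j$ cut off segments,
  and what remains has the claimed area.
  Attaching the same segments to the sides of any other figure gives a closed curve of
  length $2\pi R$, whose area, counted with multiplicity, is at most $\pi R^2$.
  So no figure has larger area.

  (ii) Regard \eqref{eqn:angles} as a map from $(R,\alpha)$ to $(x,z)$,
  and take a vector in the kernel of its differential.
  Since the data are proper, at most one angle is $\tfrac{\pi}{2}$ or larger.
  If $\diff R = 0$, we thus get $\diff \alpha_j = 0$ for all $j$.
  If $\diff R \neq 0$, then no angle is $\tfrac{\pi}{2}$ and
  $\zeta + \sum_j \tan \alpha_j = 0$.
  But this sum is positive if all angles are acute.
  If $\alpha_1$ is obtuse, it is negative, because
  $-\tan\alpha_1 = \tan(\zeta + \sum_{j>1}\alpha_j)$ and there is a string or there are
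  two other positive sides.
  So the map is a local diffeomorphism, $a$ is smooth, and differentiating the formula
  in (i) gives $\diff a$.
  For continuity at the remaining non-zero data, suppose that
  $z + \sum_{j>1} x_j = x_1 + \varepsilon$.
  Then every figure lies in an ellipse with focal distance $x_1$ and major axis
  $x_1 + \varepsilon$, whose area tends to $0$ with $\varepsilon$.
  Continuity at zero follows from the isoperimetric inequality.

  (iii) From $R^2 = h_j^2 + x_j^2/4$ we get
  $\diff h_j = \sec\alpha_j \, \diff R - \tfrac{1}{2}\tan\alpha_j \, \diff x_j$,
  and from $\sum_j \diff \alpha_j = 0$ we get
  $2 \sum_j \tan\alpha_j \, \diff R = \sum_j \sec\alpha_j \, \diff x_j$.
  It remains to substitute these into $\sum_j \diff h_j \, \diff x_j$.
\end{proof}

The radius $R$ is the size of the optimal figure, and the half-angles $\alpha_j$
are its shape.
Note that $h_j$ is the signed distance of the $j$-th side from the center.

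\subsection{Systems of Facets}

A \emph{system} consists of a simple planar graph, a length $x_{ij} \geq 0$ for every
edge $ij$, and a length $z_{ij} \geq 0$ for every unordered pair of distinct nodes,
adjacent or not.
Node $i$ has the sides $x_{ij}$ and a string of length $z_i = \sum_j z_{ij}$,
and we require that these data are admissible.
Writing $a_i$ for the corresponding value of $a$, we define
\begin{align}
  \Length  &=  \sum\nolimits_{ij} x_{ij} + 2 \sum\nolimits_{ij} z_{ij},
  &  \Area  &=  \sum\nolimits_i a_i ,
\end{align}
in which every edge and every pair appears once.
The factor $2$ imitates the rim of a thin wedge.
We tacitly delete edges of length zero and nodes whose data vanish.

The dual graph of a convex polytope is simple and planar.
Every polytope thus gives a system without strings, in which all nodes are proper,
the length is $\Length(P)$, and the area is at least $\Area(P)$.
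We fix a number $N \geq 4$ and call a system \emph{extremal} if it maximizes
$\Area/\Length^2$ among the systems with at most $N$ nodes and all its nodes are proper.

\begin{lemma}[Existence]
  \label{lem:existence}
  There is an extremal system.
\end{lemma}
\begin{proof}
  The maximum is attained, by compactness and Lemma \ref{lem:figure}.
  Take a maximizer with the fewest nodes.
  Call a node a \emph{digon} if it has no string and exactly two sides,
  which necessarily have the same length, $x$.
  If a digon has neighbors $i$ and $j$, we delete it and add $x$ to $z_{ij}$.
  This preserves $\Length$, and it does not decrease $a_i$ or $a_j$,
  since a side has been turned into string.
  So there are no digons.

  Suppose that some node is not proper.
  Add $\varepsilon$ to every positive $x_{ij}$ and $2\varepsilon$ to every
  positive $z_{ij}$.
  This changes $\Length$ and the areas of the proper nodes by $O(\varepsilon)$.
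  At any other node, the longest side was as long as the rest of the boundary,
  and this rest contains a string or at least two sides.
  It is now longer than that side by at least $\varepsilon$, so the node becomes proper.
  Bending the rest at one point, we get a triangle whose area is at least a positive
  constant times $\sqrt{\varepsilon}$.
  For small $\varepsilon$, this contradicts maximality.
\end{proof}

\subsection{Balance}

From now on, we scale every extremal system so that $\Length = 2\Area$.
Then $\Length^2/\Area = 4\Area$, and our goal becomes $\Area \geq K$.
We write $R_i$, $\zeta_i$, $\alpha_{ij}$, $h_{ij}$ for the quantities of
Lemma \ref{lem:figure} at node $i$, and we set
\begin{align}
  y_{ij}  &=  \tfrac{1}{2} x_{ij}  =  R_i \sin\alpha_{ij}  =  R_j \sin\alpha_{ji},
  &  \text{so that} \qquad
  \Area  &=  \sum\nolimits_{ij} y_{ij} + \sum\nolimits_{ij} z_{ij} .
  \label{eqn:area}
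\end{align}

\begin{lemma}[Balance]
  \label{lem:balance}
  An extremal system has the following properties.
  \begin{enumerate}
    \item[(i)] Any two nodes satisfy $R_i + R_j \leq 2$, with equality if $z_{ij} > 0$.
    \item[(ii)] Every edge satisfies $h_{ij} + h_{ji} = 1$ and
      $R_j^2 = R_i^2 + 1 - 2h_{ij}$.
    \item[(iii)] If $ij$ is an edge and $R_j \leq 1$, then
      $\cos\alpha_{ij} \geq R_i/2$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Since $\Length = 2\Area$, the differential of $\Area/\Length^2$ is a positive multiple
  of $\diff\Area - \diff\Length$.
  By Lemma \ref{lem:figure}, its coefficient at $z_{ij}$ is $R_i + R_j - 2$,
  and its coefficient at $x_{ij}$ is $h_{ij} + h_{ji} - 1$.
  All nodes are proper, so we are free to increase any $z_{ij}$,
  and to vary the positive lengths in both directions.
  This gives (i) and the first relation in (ii).
  The second follows from $R_j^2 = y_{ij}^2 + (1-h_{ij})^2$, and it implies (iii).
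\end{proof}

In words, if we place two adjacent figures on opposite sides of their common edge,
then their centers are at distance $1$.
Together with an endpoint of the edge, they form a triangle with base $1$,
legs $R_i$ and $R_j$, base angles $\alpha_{ij}$ and $\alpha_{ji}$, and height $y_{ij}$.

\bigskip
\section{A Large Circle}
\label{sec:4}

In this section, we consider an extremal system in which some node, say node $1$,
has radius $R_1 \geq 1$.
By Lemma \ref{lem:balance}, all other radii are at most $2 - R_1 \leq 1$.
The plan is to distribute the sum in \eqref{eqn:area} over the boundary of node $1$,
so that each unit of half-angle receives at least $K/\pi$.
We use the constants
\begin{align*}
  f &= K/\pi = 1.60899\ldots, & \lambda &= f - 1 = 0.60899\ldots, \\
  g &= 1 - \lambda = 0.39100\ldots, & \omega &= 2\lambda - 1 = 0.21799\ldots,
\end{align*}
and we define the \emph{share} of a node $j \neq 1$ as
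\begin{align}
  \sigma_j  &=  \sum\nolimits_{k \neq 1} y_{jk} (\lambda - \omega h_{jk})
                + R_j \zeta_j (\lambda - \omega R_j) ,
\end{align}
in which $k$ runs over the neighbors of $j$.
Shares are non-negative, because $h_{jk} \leq R_j \leq 1$.

\begin{lemma}[Neighbor]
  \label{lem:neighbor}
  Every neighbor $j$ of node $1$ satisfies $y_{1j} + \sigma_j \geq f \alpha_{1j}$,
  and the inequality is strict if $j$ has no string.
\end{lemma}
\begin{proof}
  We abbreviate $R = R_1$, $r = R_j$, $\alpha = \alpha_{1j}$, $\beta = \alpha_{j1}$,
  $\sigma = \sigma_j$, and
  \begin{align*}
    y &= R\sin\alpha = r\sin\beta, & h &= r\cos\beta = 1 - R\cos\alpha .
  \end{align*}
  Since $R \geq 1$, Lemma \ref{lem:balance} gives $h \leq r^2/2$, so $\alpha$ is acute.
  Let $t_k = \alpha_{jk}$, for $k \neq 1$, be the other half-angles at $j$.
  They satisfy $\zeta_j + \sum_k t_k = \pi - \beta$ and
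  $\cos t_k \geq r/2 \geq \cos\beta$.
  With $F(t) = \sin t \, (\lambda - \omega r \cos t)$, the share is
  \begin{align}
    \sigma  &=  r \left[ \sum\nolimits_k F(t_k) + F'(0) \, \zeta_j \right] .
    \label{eqn:share}
  \end{align}

  \medskip
  \emph{Case 1: $r \leq \tfrac{2}{3}$.}
  Here $F''(t) = -\sin t \, (\lambda - 4\omega r\cos t) \leq 0$ on $[0,\pi]$,
  because $\tfrac{8}{3}\omega < \lambda$.
  So $F$ is concave with $F(0) = 0$.
  All $t_k$ are at most $\tau = \min\{\beta, \pi-\beta\}$, and therefore
  \begin{align*}
    \sigma  &\geq  r \, \frac{F(\tau)}{\tau} \, (\pi - \beta)
             =  y \, (\lambda - \omega |h|) \, \frac{\pi-\beta}{\tau} .
  \end{align*}
  If $h \leq 0$, then $\tau = \pi - \beta$, and we get
  \begin{align*}
    y + \sigma  &\geq  y \, (f - \omega|h|)  \geq  \frac{fy}{1+|h|}
                 =  f \tan\alpha  >  f\alpha .
  \end{align*}
  If $h > 0$, then $\tau = \beta < \tfrac{\pi}{2}$.
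  From $\sin\beta \geq 2\beta/\pi$ and $\pi - 2\beta \geq 2\cos\beta$, we get
  $y (\pi-\beta)/\beta \geq y + 4h/\pi$.
  Using $y \leq \tfrac{2}{3}$ and $h \leq \tfrac{2}{9}$, it follows that
  \begin{align*}
    y + \sigma  &\geq  fy + h \left( \tfrac{4\lambda}{\pi} - \omega y
                                     - \tfrac{4\omega}{\pi} h \right)
                 \geq  fy + \tfrac{h}{2}
                 =  fR\sin\alpha + \tfrac{1}{2}(1 - R\cos\alpha) .
  \end{align*}
  For fixed $\alpha$, the right-hand side is affine in $R \in [1, \sec\alpha]$.
  At $R = \sec\alpha$, it is $f\tan\alpha > f\alpha$.
  At $R = 1$, it exceeds $f\alpha$ by
  $\tfrac{1}{2}(1-\cos\alpha) - f(\alpha - \sin\alpha)$.
  This function vanishes at $0$, and its derivative is
  $\sin\alpha \, (\tfrac{1}{2} - f\tan\tfrac{\alpha}{2})$,
  so it first increases and then decreases.
  Its value at $\tfrac{\pi}{4}$ is $0.020\ldots$, so it is positive on
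  $(0,\tfrac{\pi}{4}]$.
  This suffices, because $\sin\alpha \leq y \leq \tfrac{2}{3}$.

  \medskip
  \emph{Case 2: $\tfrac{2}{3} < r \leq 1$.}
  Now $\cos t_k > \tfrac{1}{3}$.
  The function $\sin t \, (\lambda - \omega\cos t) - gt$ vanishes at $0$, and its
  derivative is $(1-\cos t)(2\omega\cos t + \omega - g)$,
  so it first increases and then decreases.
  Its value at $\arccos\tfrac{1}{3}$ is $0.024\ldots$.
  Hence $F(t_k) > g t_k$, and we also have $F'(0) \geq \lambda - \omega = g$.
  By \eqref{eqn:share}, $\sigma \geq gr(\pi-\beta)$, with strict inequality
  if $\zeta_j = 0$.
  It remains to prove that
  \begin{align*}
    D  &=  r\sin\beta + gr(\pi-\beta) - f\alpha
  \end{align*}
  is non-negative.
  Keep $r$ fixed and regard $\alpha$ and $R$ as functions of $\beta$.
  Then $R^2 = 1 + r^2 - 2r\cos\beta$ increases with $\beta$, and
  $\diff\alpha/\diff\beta = r(\cos\beta - r)/R^2$.
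  As long as $1 \leq R \leq \tfrac{4}{3}$, we have $\cos\beta < r$ and $f/R^2 > 0.9$, so
  \begin{align*}
    \frac{1}{r} \frac{\diff D}{\diff\beta}
      &=  \cos\beta - g + \frac{f (r - \cos\beta)}{R^2}
       \geq  0.1\cos\beta + 0.9\, r - g  >  0 .
  \end{align*}
  Since $R \leq 2 - r < \tfrac{4}{3}$, we may therefore assume $R = 1$.
  Then $r = 2\sin\tfrac{\alpha}{2}$ and $\beta = \tfrac{1}{2}(\pi-\alpha)$, which gives
  \begin{align*}
    D  &=  \sin\alpha + g (\pi+\alpha) \sin\tfrac{\alpha}{2} - f\alpha ,
    \qquad  2\arcsin\tfrac{1}{3} \leq \alpha \leq \tfrac{\pi}{3} .
  \end{align*}
  The second derivative with respect to $\alpha$ is less than $g - \sin\alpha < 0$,
  so it is enough to check the endpoints.
  At the left endpoint, $D > 0.03$.
  At the right endpoint, $g = 2 - f$ gives
  $D = \tfrac{\sqrt{3}}{2} + \tfrac{4\pi}{3} - f\pi = 0$.
\end{proof}

\begin{theorem}[Large Circle]
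  \label{thm:large}
  If an extremal system has a radius $R_1 \geq 1$, then $\Area \geq K$.
  The inequality is strict if the system has no strings.
\end{theorem}
\begin{proof}
  We first show that
  \begin{align}
    \Area  &\geq  \sum\nolimits_j y_{1j} + \sum\nolimits_{j \neq 1} \sigma_j + f\zeta_1 ,
    \label{eqn:distribute}
  \end{align}
  by comparing with \eqref{eqn:area} term by term.
  Recall that $R_j\zeta_j = \tfrac{1}{2}\sum_k z_{jk}$.
  An edge incident to node $1$ appears once on each side.
  Any other edge, $jk$, has coefficient $2\lambda - \omega(h_{jk} + h_{kj}) = 1$
  on the right.
  A length $z_{jk}$ with $j, k \neq 1$ has coefficient at most $\lambda < 1$.
  If $z_{1j} > 0$, then $R_j = 2 - R_1$, and the coefficient of $z_{1j}$ is
  \begin{align*}
    \tfrac{1}{2} \left[ \lambda - \omega (2 - R_1) + f/R_1 \right] .
  \end{align*}
  This equals $1$ at $R_1 = 1$, and it decreases for $1 \leq R_1 \leq 2$,
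  because $\omega < f/4$.
  This proves \eqref{eqn:distribute}.
  By Lemma \ref{lem:neighbor}, its right-hand side is at least
  $f(\sum_j \alpha_{1j} + \zeta_1) = f\pi = K$.
  Without strings, node $1$ has a neighbor, and the inequality for this neighbor is strict.
\end{proof}

\bigskip
\section{Five Facets}
\label{sec:5}

The closest rival of the wedge is the prism, and we deal with it separately.
The argument does not use extremality.

\begin{theorem}[Five Facets]
  \label{thm:five}
  A system without strings that has at most five nodes, all of them proper, satisfies
  $\Length^2 \geq (24 - 2\sqrt{3}) \Area$.
\end{theorem}
\begin{proof}
  Every node has at least three sides, so there are four or five nodes.
  In the former case, we add a fifth node without sides.
  By Euler's formula, there are at most nine edges,
  so we may assume that nodes $4$ and $5$ are not adjacent.
  Giving length zero to missing edges, we write $u_i = x_{i4}$, $v_i = x_{i5}$,
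  and $l_i = x_{jk}$, for $\{i,j,k\} = \{1,2,3\}$.
  Node $i$ is a quadrangle with sides $u_i, v_i, l_j, l_k$.
  Setting
  \begin{align*}
    s_i &= \tfrac{u_i + v_i}{2}, & d_i &= \tfrac{u_i - v_i}{2}, &
    c_i &= \tfrac{l_j + l_k}{2}, & e_i &= \tfrac{|l_j - l_k|}{2},
  \end{align*}
  we have $|d_i| < c_i$ and $e_i < s_i$, and Brahmagupta's formula reads
  $a_i^2 = (s_i^2 - e_i^2)(c_i^2 - d_i^2)$.
  Let $s$, $d$, $c$ be the averages over $i = 1,2,3$, and use primes for the
  deviations from the averages, as in $s_i' = s_i - s$.
  Then
  \begin{align*}
    \Length &= 3(2s + c), & \sum e_i^2 &= 3 \sum c_i'^2, & |d| &\leq s, &
    b &:= \sqrt{c^2 - d^2} > 0 .
  \end{align*}
  The Finsler--Hadwiger inequality \cite{FiHa37} says that a triangle with sides
  $u_1, u_2, u_3$ has area at most
  $[\sum u_i^2 - \sum_{i<j}(u_i - u_j)^2]/(4\sqrt{3})$.
  Applying it to nodes $4$ and $5$, we get
  \begin{align}
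    a_4 + a_5  &\leq  \tfrac{\sqrt{3}}{2}(s^2 + d^2)
                      - \tfrac{1}{\sqrt{3}} \sum (s_i'^2 + d_i'^2) .
    \label{eqn:triangles}
  \end{align}
  For the quadrangles, we use two bounds, of which the first holds for every $\tau > 0$:
  \begin{align}
    a_i  &\leq  \tfrac{\tau}{2}(s_i^2 - e_i^2) + \tfrac{1}{2\tau}(c_i^2 - d_i^2),
    &  a_i  &\leq  s_i \, \frac{c c_i - d d_i}{b} .
    \label{eqn:quadrangles}
  \end{align}
  The second follows from
  $(cc_i - dd_i)^2 - b^2(c_i^2 - d_i^2) = (cd_i - dc_i)^2$.
  Put $w = s/(\sqrt{3}\,b)$.

  \medskip
  \emph{Case 1: $w \geq 1$.}
  We add \eqref{eqn:triangles} to the first bound in \eqref{eqn:quadrangles}
  with $\tau = 1/\sqrt{3}$.
  The terms $c_i'^2$ cancel, and the other deviations have negative coefficients.
  Using $|d| \leq s$, $\sqrt{3}\,b \leq s$, and the Cauchy--Schwarz inequality, we get
  \begin{align*}
    \Area  &\leq  \tfrac{\sqrt{3}}{2}(2s^2 + d^2 + 3b^2)
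            \leq  \sqrt{3}\,s^2 + s\left( \tfrac{\sqrt{3}}{2}|d| + \tfrac{3}{2}b \right)
            \leq  \sqrt{3}\,(s^2 + sc)
            \leq  \tfrac{\sqrt{3}}{4}(2s+c)^2 .
  \end{align*}
  Hence $\Length^2 \geq 12\sqrt{3}\,\Area$, which is more than claimed.

  \medskip
  \emph{Case 2: $w < 1$.}
  We take $\tau = b/s$, give the two bounds in \eqref{eqn:quadrangles} the weights
  $w$ and $1-w$, and add \eqref{eqn:triangles}.
  The result is
  $\Area \leq \tfrac{\sqrt{3}}{2}(s^2 + d^2) + 3sb + \tfrac{1}{2\sqrt{3}}\sum Q_i$,
  in which
  \begin{align*}
    Q_i  &=  -s_i'^2 - 3(1-w^2)\,c_i'^2 - (2+3w^2)\,d_i'^2
             + 2\sqrt{3}\,(1-w)\, s_i' \, \frac{cc_i' - dd_i'}{b} .
  \end{align*}
  To see that $Q_i \leq 0$, we maximize over $s_i'$ and apply the Cauchy--Schwarz
  inequality.
  Since $d^2 \leq 3w^2b^2$ and $c^2 \leq (1+3w^2)b^2$, it is enough to verify
  \begin{align*}
    \frac{(1-w)(1+3w^2)}{1+w} + \frac{9w^2(1-w)^2}{2+3w^2}  &\leq  1 .
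  \end{align*}
  The first term is at most $1 - \tfrac{2}{3}w$, because $9w^2 - 11w + 4 > 0$,
  and the second is at most $\tfrac{2}{3}w$, because $w(1-w)^2 \leq \tfrac{4}{27}$.

  Now scale the system so that $s = 1$.
  With $b \leq c - d^2/(2c)$, we have
  \begin{align*}
    \Area  &\leq  \tfrac{\sqrt{3}}{2} + 3c
                  + d^2 \left( \tfrac{\sqrt{3}}{2} - \tfrac{3}{2c} \right) .
  \end{align*}
  If $c \leq \sqrt{3}$, this gives $\Area \leq \tfrac{\sqrt{3}}{2} + 3c$.
  Otherwise, $d^2 \leq 1$ and $\tfrac{1}{c} \geq 1 - \tfrac{c}{4}$ give
  $\Area \leq \sqrt{3} - \tfrac{3}{2} + \tfrac{27}{8}c$.
  Whenever $2q > p$, we have $q^2(2+c)^2 \geq 4(2q-p)(p + qc)$ for all $c$.
  So $\Length^2/\Area$ is at least $24 - 2\sqrt{3}$ in the first case,
  and at least $20.59$ in the second.
\end{proof}

\subsection*{Remark}
The prism in Section \ref{sec:2} shows that $24 - 2\sqrt{3}$ is the exact minimum
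of the ratio among the polytopes with at most five facets.

\bigskip
\section{Small Circles and Euler's Formula}
\label{sec:6}

We are left with the extremal systems in which all radii are less than $1$.
By Lemma \ref{lem:balance}, such a system has no strings and all its half-angles
are acute.
We write $n_i \geq 3$ for the degree of node $i$.

\subsection{At Most One Very Small Circle}

We use a familiar device from the calculus of variations:
two independent ways to gain area can be combined so that the length stays the same.

\begin{lemma}[Stability]
  \label{lem:stability}
  If all radii of an extremal system are less than $1$,
  then at most one of them is less than $\tfrac{1}{2}$.
\end{lemma}
\begin{proof}
  Suppose $R_j < \tfrac{1}{2}$.
  For each neighbor $k$, write $\beta_k = \alpha_{jk}$ and $\gamma_k = \alpha_{kj}$,
  and define
  \begin{align*}
    v_{jk} &= \frac{\sec\beta_k}{\tan\beta_k + \tan\gamma_k}, &
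    S_j &= \sum\nolimits_k v_{jk}\sec\beta_k, &
    T_j &= \sum\nolimits_k \tan\beta_k .
  \end{align*}
  The triangle described after Lemma \ref{lem:balance} gives
  $\cot(\beta_k + \gamma_k) = (\cos\beta_k - R_j)/\sin\beta_k$.
  Hence,
  \begin{align*}
    S_j - T_j  &=  \sum\nolimits_k \cot(\beta_k + \gamma_k)
       >  \sum\nolimits_k \frac{2\cos\beta_k - 1}{2\sin\beta_k}
       \geq  \sum\nolimits_k \left( \tfrac{\pi}{3} - \beta_k \right)
       =  \tfrac{\pi}{3}(n_j - 3)  \geq  0 .
  \end{align*}
  The middle inequality holds term by term.
  Indeed, the difference between the two terms vanishes at $\beta = \tfrac{\pi}{3}$,
  and its derivative, $\cos\beta\,(1 - 2\cos\beta)/(2\sin^2\beta)$,
  changes from negative to positive there and has no other zero in $(0,\tfrac{\pi}{2})$.

  Now suppose that also $R_{j'} < \tfrac{1}{2}$.
  Since $R_j + R_{j'} < 1$, the two nodes are not adjacent.
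  We vary the sides of $j$ with speeds $v_{jk}$ and the sides of $j'$ with speeds
  $-\rho \, v_{j'k}$, in which $\rho > 0$ is chosen so that $\Length$ is constant.
  The first derivative of $\Area$ vanishes, by Lemma \ref{lem:balance}.
  For the second derivative, we sum \eqref{eqn:hessian} over all nodes and drop the
  non-negative first term at every node other than $j$ and $j'$.
  What remains is
  \begin{align*}
    \frac{S_j (S_j - T_j)}{2T_j} + \rho^2 \, \frac{S_{j'} (S_{j'} - T_{j'})}{2T_{j'}}
      &>  0 ,
  \end{align*}
  which contradicts maximality.
\end{proof}

\subsection{Counting}

We are now ready to separate size from shape and to sum over the nodes.

\begin{theorem}[Small Circles]
  \label{thm:small}
  If an extremal system has $n \geq 6$ nodes and all its radii are less than $1$,
  then $\Area > 5.1$.
\end{theorem}
\begin{proof}
  Let $E$ be the number of edges.
  By \eqref{eqn:area} and $h_{ij} + h_{ji} = 1$, we have
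  \begin{align}
    \Area  &=  \tfrac{1}{2}E + \sum\nolimits_i U_i,
    &  U_i  &=  \tfrac{1}{2} R_i \sum\nolimits_j (\sin\alpha_{ij} - \cos\alpha_{ij}) .
    \label{eqn:size-shape}
  \end{align}
  Write $\chi_i = 0$ if $n_i = 3$, and $\chi_i = 1$ otherwise.
  We claim that every node with $R_i \geq \tfrac{1}{2}$ satisfies
  \begin{align}
    U_i  &\geq  0.2605 \, (1 + \chi_i) - 0.5405 \, (n_i - 3),
    \label{eqn:local}
  \end{align}
  and that a node with $R_i < \tfrac{1}{2}$ misses this bound by at most $0.2605$.

  If $R_i \geq \tfrac{1}{2}$, then its half-angles are at most $\arccos\tfrac{1}{4}$,
  by Lemma \ref{lem:balance}.
  On $[0, \arccos\tfrac{1}{4}]$, the function $\sin t - \cos t - 1.364\,t$ decreases,
  increases, and decreases again.
  It has the value $-1.0802\ldots$ at the local minimum, $t = 0.5181\ldots$,
  and the value $-1.0796\ldots$ at the right endpoint.
  So it exceeds $-1.081$ throughout.
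  The half-angles add up to $\pi$, which implies
  \begin{align*}
    U_i  &\geq  \tfrac{1}{2} R_i \, (1.364\,\pi - 1.081\,n_i)
          \geq  R_i \left[ 0.521 - 0.5405\,(n_i - 3) \right] .
  \end{align*}
  To get \eqref{eqn:local}, we use $R_i \geq \tfrac{1}{2}$ if $n_i = 3$,
  and $R_i < 1$ if $n_i \geq 4$, in which case the bracket is negative.
  If $R_i < \tfrac{1}{2}$, we use $\sin t - \cos t \geq t - 1$ on $[0,\tfrac{\pi}{2}]$
  to get $U_i \geq \tfrac{1}{2}R_i(\pi - n_i) \geq -\tfrac{1}{4}(n_i - 3)$,
  which implies the second part of the claim.

  By Euler's formula, $E = 3n - 6 - m$ for some $m \geq 0$, and therefore
  $\sum_i (n_i - 3) = 3n - 12 - 2m$.
  Let $k = \sum_i \chi_i$ be the number of nodes of degree at least $4$.
  Plugging the claim into \eqref{eqn:size-shape},
  and using Lemma \ref{lem:stability} and $n \geq 6$, we get
  \begin{align*}
    \Area  &\geq  \tfrac{1}{2}(3n - 6 - m) + 0.2605\,(n + k - 1) - 0.5405\,(3n - 12 - 2m) \\
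           &=  3.486 + 0.139\,n + 0.581\,m + 0.2605\,(k-1) \\
           &\geq  4.32 + 0.581\,m + 0.2605\,(k-1) .
  \end{align*}
  If $m \geq 2$, this is at least $5.22$.
  For the remaining cases, note that $n_i - 3 \leq n - 4$, with equality only if $i$ is
  adjacent to all other nodes.
  If $m = 1$, then $\sum_i (n_i - 3) = 3n - 14 > n - 4$,
  so $k \geq 2$ and $\Area \geq 5.16$.
  If $m = 0$, then $\sum_i (n_i - 3) = 3(n-4)$.
  Here $k \leq 3$ would force three nodes that are adjacent to all others,
  and thus a subgraph $K_{3,3}$, which is impossible in a planar graph.
  So $k \geq 4$ and $\Area \geq 5.1015$.
\end{proof}

\subsection{The Sharp Inequality}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Let $P$ have $N$ facets, and consider any extremal system with at most $N$ nodes.
  If one of its radii is at least $1$, then $\Length^2/\Area = 4\Area \geq 4K$,
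  by Theorem \ref{thm:large}.
  Otherwise, it has no strings, and we get $\Length^2/\Area \geq 24 - 2\sqrt{3} > 4K$
  from Theorem \ref{thm:five}, or $\Length^2/\Area > 20.4 > 4K$
  from Theorem \ref{thm:small}.
  Since an extremal system exists, every system with at most $N$ nodes satisfies
  $\Length^2 \geq 4K\Area$, and so does $P$.
  If $P$ gave equality, then its own system would be extremal.
  But this system has no strings, so the inequality is strict in all three cases.
  By Lemma \ref{lem:wedge}, the constant is best possible.
\end{proof}

\subsection*{Remark}
The proof never uses the position of $P$ in space.
Inequality \eqref{eqn:main} therefore holds for every $2$-sphere glued edge to edge
from convex polygons, provided no polygon is glued to itself and any two
share at most one edge.

\bigskip
\section{Discussion}
\label{sec:7}

By replacing each facet with an inscribed figure, we turned a problem about polytopes
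into one about circles whose centers are at unit distance.
A few inequalities in one variable and Euler's formula then determine the best constant.
The result raises further questions:
\medskip
\begin{enumerate}
  \item[1.] Is every polytope whose ratio is close to $4K$ close to the folded
    double bubble, and how does the distance depend on the excess?
  \item[2.] What is the smallest ratio among the polytopes with at most $N$ facets?
    Theorem \ref{thm:five} gives the answer for $N = 5$.
    For which $N$ does the prism first lose?
  \item[3.] What is the best constant for centrally symmetric polytopes,
    and what is it for polytopes inscribed in a sphere?
  \item[4.] Without planarity, five squares give the ratio $20$.
    Is this the minimum over all simple graphs?
  \item[5.] Melzak \cite{Mel65} conjectured that a triangular prism has the smallest total
    edge length for its volume.
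    The volume is not determined by the facets one at a time.
    Is there nevertheless a relaxation for which a balance condition like
    Lemma \ref{lem:balance} holds?
\end{enumerate}

\bigskip
\begin{thebibliography}{99}
\footnotesize

\bibitem{Abe63}
O.~Aberth.
An isoperimetric inequality for polyhedra and its application to an extremal problem.
\emph{Proc. London Math. Soc. (3)}, 13:322--336, 1963.

\bibitem{AEN20}
A.~Akopyan, H.~Edelsbrunner, and A.~Nikitenko.
The beauty of random polytopes inscribed in the 2-sphere.
arXiv:2007.07783, 2020.

\bibitem{BeEg57}
A.~S. Besicovitch and H.~G. Eggleston.
The total length of the edges of a polyhedron.
\emph{Quart. J. Math. Oxford (2)}, 8:172--190, 1957.

\bibitem{Bla16}
W.~Blaschke.
\emph{Kreis und Kugel}.
Veit, Leipzig, 1916.

\bibitem{CFG91}
H.~T. Croft, K.~J. Falconer, and R.~K. Guy.
\emph{Unsolved Problems in Geometry}.
Springer, New York, 1991.

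\bibitem{EGK64}
H.~G. Eggleston, B.~Gr\"unbaum, and V.~Klee.
Some semicontinuity theorems for convex polytopes and cell-complexes.
\emph{Comment. Math. Helv.}, 39:165--188, 1964.

\bibitem{FeTo64}
L.~Fejes T\'oth.
\emph{Regular Figures}.
Pergamon Press, Oxford, 1964.

\bibitem{FiHa37}
P.~Finsler and H.~Hadwiger.
Einige Relationen im Dreieck.
\emph{Comment. Math. Helv.}, 10:316--326, 1937.

\bibitem{FABHZ93}
J.~Foisy, M.~Alfaro, J.~Brock, N.~Hodges, and J.~Zimba.
The standard double soap bubble in $\RR^2$ uniquely minimizes perimeter.
\emph{Pacific J. Math.}, 159:47--59, 1993.

\bibitem{Kle70}
V.~Klee.
Which isoperimetric ratios are bounded?
\emph{Amer. Math. Monthly}, 77:288--289, 1970.

\bibitem{Koe68}
M.~K\"omhoff.
An isoperimetric inequality for convex polyhedra with triangular faces.
\emph{Canad. Math. Bull.}, 11:723--727, 1968.

\bibitem{Koe70}
M.~K\"omhoff.
On a 3-dimensional isoperimetric problem.
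\emph{Canad. Math. Bull.}, 13:447--449, 1970.

\bibitem{Mel65}
Z.~A. Melzak.
Problems connected with convexity.
\emph{Canad. Math. Bull.}, 8:565--573, 1965.

\bibitem{Zwi26}
M.~Zwierzy\'nski.
A sharp surface-area extension of Vaaler's theorem.
arXiv:2609.27798, 2026.

\end{thebibliography}

\end{document}
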